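\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hX}{\widehat{X}}
\newcommand{\hY}{\widehat{Y}}
\DeclareMathOperator{\re}{Re}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\title{Counting moduli classifies isometric submersions of Teichm\"uller spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gekhtman and Greenfield proved that a holomorphic isometric submersion $\T_{g,n}\to\T_{k,m}$ with $k\geq1$ and $2k+m\geq5$ is a forgetful map, up to a mapping class. We give a short, self-contained proof. The passage from cotangent spaces to the global statement is reduced to one Riemann--Hurwitz inequality and the identity theorem, with no use of the universal curve. The same inequality handles targets of genus zero, and so proves the conjecture of Gekhtman and Greenfield on all targets of dimension at least two.
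\end{abstract}

\maketitle

\section{Introduction}

\subsection{Automorphisms of Teichm\"uller spaces}
Write $\T_{g,n}$ for the Teichm\"uller space of genus $g$ surfaces with $n$ punctures. Holomorphic maps that respect its metric tend to come from maps of surfaces. The first result of this kind is due to Royden \cite{Ro}, who showed for closed surfaces of genus at least two that mapping classes account for all holomorphic isometries, and indeed for all biholomorphisms. Punctured surfaces were treated by Earle and Kra \cite{EK}, and surfaces of infinite type by Markovic \cite{M}.

\subsection{Isometric submersions}
A holomorphic map of Teichm\"uller spaces is an \emph{isometric submersion} if, at every point, the image of the closed Teichm\"uller unit ball under its derivative is the closed unit ball of the target. The basic example is the \emph{forgetful map} $\pi:\T_{g,n}\to\T_{g,m}$, which fills in the last $n-m$ punctures. Our purpose is to give a simpler proof of the following theorem of Gekhtman and Greenfield \cite[Theorem 1.1]{GG}.

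\begin{Theorem}[Main Result]\label{main}
Suppose $2k+m\geq5$ and $k\geq1$, and let $F:\T_{g,n}\to\T_{k,m}$ be a holomorphic isometric submersion. Then $g=k$, $n\geq m$, and $F=\pi\circ\gamma$ for some mapping class $\gamma$ acting on $\T_{g,n}$.
\end{Theorem}

\emph{Remark.} Low genus provides two more examples, the classical biholomorphic isometries
\begin{equation}\label{iso}
\T_{2,0}\cong\T_{0,6},\qquad \T_{1,2}\cong\T_{0,5}.
\end{equation}
The first sends a genus two surface to its hyperelliptic quotient, punctured at the six critical values. The second sends a torus with punctures $p,q$ to its quotient by $z\mapsto p+q-z$, punctured at the four critical values and at the common image of $p$ and $q$. One more paragraph of argument shows that there is nothing else. This is Conjecture 1.2 of \cite{GG}, of which we know no earlier proof.

\begin{Theorem}\label{all}
If $\dim_\C\T_{k,m}\geq2$, every holomorphic isometric submersion $\T_{g,n}\to\T_{k,m}$ is a composition of mapping classes, forgetful maps, and the isomorphisms \eqref{iso} and their inverses.
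\end{Theorem}

\subsection{Geometry of the cotangent space}
For a Riemann surface $X$ of finite type, let $\hX$ be its compactification and $P_X=\hX\setminus X$ its set of punctures. Let $Q(X)$ be the space of quadratic differentials that are holomorphic on $X$ and have at most simple poles on $P_X$, with norm $\|\phi\|=\int_X|\phi|$. Call a nonconstant holomorphic map $h:\hY\to\hX$ \emph{admissible} if every point of $h^{-1}(P_X)$ is a puncture of $Y$ or a critical point of $h$.

The coderivative of an isometric submersion preserves norms, so the starting point is the following statement, which is essentially \cite[Theorem 1.3]{GG}.

\begin{Theorem}\label{quad}
Let $X$ and $Y$ be of finite type, with $X$ of type $(k,m)$ and $2k+m\geq5$. Every $\C$-linear isometric embedding $T:Q(X)\to Q(Y)$ is a constant multiple of pullback by an admissible map $h:\hY\to\hX$.
\end{Theorem}

We prove this from scratch. As in \cite{M,EM,GG}, the map $h$ is found by comparing two measures on projective space. These papers invoke Rudin's equimeasurability theorem \cite{Ru}; the case we need follows from a single integral formula. Once $h$ is found, Liouville's theorem finishes the proof, in place of the subharmonicity argument of \cite{GG}.

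\subsection{From the cotangent space to the global map}
The main simplification is in the second half. Theorem \ref{quad} gives a map $h_Y:\hY\to\widehat{F(Y)}$ for each $Y\in\T_{g,n}$. The proof in \cite{GG} first shows $g=k$ by a dimension count. It then assembles the $h_Y$ into a map of universal curves, proves that this map is holomorphic using a theorem of Bers, and deduces that the isotopy class of $h_Y$ is constant. A further argument is needed in genus one.

We never compare the maps $h_Y$ for different $Y$. A count of moduli that includes the punctures shows, in all positive genera at once, that $h_Y$ has degree one for almost every $Y$. At almost every point, $F$ therefore agrees with one of countably many forgetful maps. By the identity theorem it equals one of them.

\subsection{Related work}
The use of equimeasurability in this subject is due to Markovic \cite{M}; see also Earle--Markovic \cite{EM} and, for embeddings, the thesis of Antonakoudis \cite{A}. Lemma \ref{fourier} below is the $L^1$ case of Rudin's theorem, which was also found by Plotkin. Its proof is the standard Fourier argument for the ``energy distance'' of statistics \cite{SR}; compare Koldobskii \cite{K}. Jia \cite[\S2.3]{J} recently used a related Fourier argument to study contractive projections on spaces of quadratic differentials.

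Counting the moduli of branched covers goes back to Riemann, and \cite[Lemma 3.1]{GG} is a version of our count without punctures. Passing from pointwise agreement with mapping classes to global agreement is also how Royden's proof ends. Benirschke and Serv\'an \cite{BS} classified isometric embeddings of Teichm\"uller spaces, using the universal curve method of \cite{GG}.

\subsection{Outline}
Section \ref{Inf} concerns a single cotangent space. We list the textbook facts we need in \ref{Back}, prove the equimeasurability lemma in \ref{Equi}, and prove Theorem \ref{quad} in \ref{Class}. Section \ref{Glob} is global. After the set-up in \ref{Set}, we bound the degree of $h_Y$ in \ref{Count} and finish the proof of Theorem \ref{main} in \ref{Complete}. Theorem \ref{all} is proved in \ref{Zero}.

\section{Infinitesimal geometry}\label{Inf}

\subsection{Background}\label{Back}
We use the following standard facts; see \cite{N}. For $2g-2+n>0$, the space $\T_{g,n}$ is a connected complex manifold of dimension $3g-3+n$. Its cotangent space at $Y$ is $Q(Y)$, whose norm is dual to the Teichm\"uller norm. Forgetful maps are holomorphic. The mapping class group, whose elements preserve orientation and may permute punctures, is countable and acts by biholomorphisms. Two points lie in the same orbit exactly when they are isomorphic as unmarked Riemann surfaces.

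On a compact surface of genus $k$, a line bundle of degree at least $2k+1$ is very ample \cite[Corollary IV.3.2]{H}: its sections have no common zero and embed the surface in projective space. If $X$ has type $(k,m)$, then $Q(X)$ is the space of sections of $K_{\hX}^{2}(P_X)$, which has degree $4k-4+m$. So this bundle is very ample when $2k+m\geq5$.

\subsection{Equimeasurability}\label{Equi}

\begin{Lemma}\label{fourier}
Let $\mu$ and $\nu$ be finite positive Borel measures on $\C^l$. If $\int|a|\,d\mu=\int|a|\,d\nu<\infty$ for every complex affine function $a:\C^l\to\C$, then $\mu=\nu$.
\end{Lemma}

\begin{proof}
For $\zeta\in\C$, the substitution $t\mapsto t\zeta$ gives
\[
\int_\C\frac{1-\cos\re(t\zeta)}{|t|^3}\,dA(t)=\kappa|\zeta|,
\]
where $dA$ is area and $0<\kappa<\infty$ is a constant. Put $\sigma=\mu-\nu$. Taking $a=1$ shows that $\sigma$ has total mass zero. For a complex linear functional $\lambda$, put $\hat\sigma(\lambda)=\int e^{i\re\lambda}\,d\sigma$. Since $z\mapsto\lambda(z-w)$ is affine for each $w$,
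\[
0=\kappa\iint|\lambda(z-w)|\,d\sigma(z)\,d\sigma(w)
=-\int_\C\frac{|\hat\sigma(t\lambda)|^2}{|t|^3}\,dA(t).
\]
The second equality is the formula above with $\zeta=\lambda(z-w)$, together with Fubini's theorem, which applies because $\int|\lambda|\,d(\mu+\nu)<\infty$. As $\hat\sigma$ is continuous, $\hat\sigma(\lambda)=0$. Every real linear functional on $\C^l$ has the form $\re\lambda$, so the Fourier transform of $\sigma$ vanishes, and $\sigma=0$.
\end{proof}

\subsection{Isometric embeddings are pullbacks}\label{Class}

\begin{proof}[Proof of Theorem \ref{quad}]
Choose a basis $\phi_0,\dots,\phi_l$ of $Q(X)$, noting that $l\geq1$, and put $\psi_i=T\phi_i$. Consider the holomorphic maps
\[
\Phi=[\phi_0:\dots:\phi_l]:\hX\to\PP^l,\qquad
\Psi=[\psi_0:\dots:\psi_l]:\hY\to\PP^l,
\]
extended as usual over poles and common zeros. The map $\Phi$ is an embedding, and $\Psi$ is nonconstant because the $\psi_i$ are linearly independent. Push the area measures $|\phi_0|$ and $|\psi_0|$ forward to $\mu=\Phi_*|\phi_0|$ and $\nu=\Psi_*|\psi_0|$. Only finitely many points map outside the chart $\C^l=\{[1:z_1:\dots:z_l]\}$, so $\mu$ and $\nu$ are measures on $\C^l$. For $a(z)=a_0+a_1z_1+\dots+a_lz_l$ we have
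\[
\int|a|\,d\mu=\Big\|\sum a_i\phi_i\Big\|=\Big\|\sum a_i\psi_i\Big\|=\int|a|\,d\nu .
\]
By Lemma \ref{fourier}, $\mu=\nu$.

In particular the open set $\Psi^{-1}\big(\PP^l\setminus\Phi(\hX)\big)$ has $|\psi_0|$-measure zero, so it is empty. Thus $h=\Phi^{-1}\circ\Psi:\hY\to\hX$ is a nonconstant holomorphic map, and $h_*|\psi_0|=|\phi_0|$. Since $\psi_i/\psi_0=h^*(\phi_i/\phi_0)$, the nonzero meromorphic function $u=\psi_0/h^*\phi_0$ satisfies
\[
T\phi=u\cdot h^*\phi\qquad\text{for all }\phi\in Q(X).
\]
If $h$ is injective on an open set $U$, then
\[
\int_U|u|\,|h^*\phi_0|=\int_U|\psi_0|\leq\int_{h^{-1}(h(U))}|\psi_0|=\int_{h(U)}|\phi_0|=\int_U|h^*\phi_0|.
\]
Taking $U$ to be a small disk, we see that $|u|\leq1$ off a finite set. A bounded meromorphic function on $\hY$ is constant, so $u$ is constant.

Finally, let $p\in P_X$. The sections of $K_{\hX}^2(P_X)$ have no common zero, so some $\phi\in Q(X)$ has a pole at $p$. If $y\in h^{-1}(p)$ is not critical, then $T\phi=u\cdot h^*\phi$ has a pole at $y$, and so $y\in P_Y$. Hence $h$ is admissible.
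\end{proof}

\section{The global argument}\label{Glob}

\subsection{Set-up}\label{Set}
Let $F:\T_{g,n}\to\T_{k,m}$ be a holomorphic isometric submersion with $2k+m\geq5$. For now we allow $k=0$. Both spaces have dimension at least two. For $Y\in\T_{g,n}$ and $\phi\in Q(F(Y))$,
\[
\|dF_Y^*\phi\|=\sup_{\|v\|\leq1}|\langle\phi,dF_Yv\rangle|=\sup_{\|v'\|\leq1}|\langle\phi,v'\rangle|=\|\phi\|.
\]
So Theorem \ref{quad} provides an admissible map $h_Y:\hY\to\widehat{F(Y)}$ for every $Y$.

\subsection{Counting moduli}\label{Count}
Call $Y\in\T_{g,n}$ \emph{general} if it has the following property. Whenever $h$ is a nonconstant holomorphic map from $\hY$ to a compact surface $Z$, and $B\subset Z$ is a finite set containing $h(P_Y)$ and the critical values, with $Z\setminus B$ hyperbolic, we have
\begin{equation}\label{general}
3g-3+n\leq3\operatorname{genus}(Z)-3+|B|.
\end{equation}

\begin{Lemma}\label{null}
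Almost every $Y\in\T_{g,n}$ is general.
\end{Lemma}

\begin{proof}
Fix a closed oriented surface $S$ of genus $s$ and a set $B_0\subset S$ of $r$ points, with $2s-2+r>0$. Consider a finite connected cover of $S$, branched only over $B_0$ and of genus $g$, together with $n$ points lying over $B_0$ and a marking of the resulting $n$-pointed surface. Lifting complex structures defines a map $\T_{s,r}\to\T_{g,n}$. It is well defined because isotopies fixing $B_0$ lift, and holomorphic because lifting Beltrami coefficients is complex linear.

Only countably many maps arise in this way, as $s$ and $r$ vary. Indeed, the cover is determined by a homomorphism from $\pi_1(S\setminus B_0)$ to a finite symmetric group, the $n$ points are chosen from a finite set, and there are countably many markings.

If $Y$ is not general, choose $(h,Z,B)$ violating \eqref{general} and a marking of $(Z,B)$. This exhibits $Y$ in the image of one of these maps with $\dim\T_{s,r}<\dim\T_{g,n}$. Each such image has measure zero.
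\end{proof}

\begin{Proposition}\label{degree}
Let $Y\in\T_{g,n}$ be general, let $X$ have type $(k,m)$ with $2k+m\geq5$, and let $h:\hY\to\hX$ be admissible of degree $d$. Then
\begin{equation}\label{key}
(d-1)(3k-3)+m\left(\tfrac34d-1\right)\leq0 .
\end{equation}
In particular, $d=1$ if $k\geq1$.
\end{Proposition}

\begin{proof}
Let $B$ be the union of $P_X$, $h(P_Y)$ and the critical values of $h$. Let $e_y$ be the local degree of $h$ at $y$. Give $y\in\hY$ the weight $\frac32(e_y-1)$, increased by $1$ if $y\in P_Y$, and let $w(b)$ be the total weight of the fiber $h^{-1}(b)$. Multiplying the Riemann--Hurwitz formula by $\frac32$ and adding $n$ gives
\[
3g-3+n=d(3k-3)+\sum_{b\in B}w(b).
\]
Since $Y$ is general, the left side is at most $3k-3+|B|$. That is,
\begin{equation}\label{weights}
(d-1)(3k-3)+\sum_{b\in B}\big(w(b)-1\big)\leq0 .
\end{equation}
Every fiber over $B$ contains a puncture or a critical point, so $w(b)\geq1$ for all $b\in B$. If $b\in P_X$, then by admissibility each $y\in h^{-1}(b)$ is a puncture or has $e_y\geq2$. In either case its weight is at least $\frac34e_y$, so $w(b)\geq\frac34d$. This proves \eqref{key}.

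If $k\geq1$ and $d\geq2$, both terms of \eqref{key} are nonnegative, and they vanish together only for $(k,m)=(1,0)$. This is excluded by $2k+m\geq5$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}\label{Complete}
Suppose $k\geq1$. For almost every $Y$, Lemma \ref{null} and Proposition \ref{degree} show that $h_Y$ is a biholomorphism. It has no critical points, so by admissibility $h_Y^{-1}(P_{F(Y)})\subset P_Y$. Hence $g=k$, $n\geq m$, and $F(Y)$ is isomorphic to $Y$ with $n-m$ punctures filled in. In other words,
\[
F(Y)=(\beta\circ\pi\circ\alpha)(Y)
\]
for mapping classes $\alpha$ and $\beta$ depending on $Y$: the first reorders the punctures and the second corrects the marking.

There are countably many pairs $(\alpha,\beta)$, so for one of them this equation holds on a set of positive measure. Both sides are holomorphic and $\T_{g,n}$ is connected, so it holds everywhere. After an isotopy, $\beta$ is represented by a homeomorphism that fixes the $n-m$ filled points. This homeomorphism defines a mapping class $\tilde\beta$ of the $n$-punctured surface with $\beta\circ\pi=\pi\circ\tilde\beta$. Thus $F=\pi\circ\gamma$ with $\gamma=\tilde\beta\alpha$. \qed

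\subsection{Targets of genus zero}\label{Zero}

\begin{proof}[Proof of Theorem \ref{all}]
The targets of dimension at least two that Theorem \ref{main} omits are $\T_{1,2}$, $\T_{2,0}$, and $\T_{0,m}$ with $m\geq5$. After composing with \eqref{iso}, we may assume $k=0$ and $m\geq5$. Let $Y$ be general, and put $X=F(Y)$, $h=h_Y$ and $d=\deg h$. For $d\geq3$, the left side of \eqref{key} is at least
\[
-3(d-1)+5\left(\tfrac34d-1\right)=\tfrac34d-2>0 .
\]
So $d\leq2$. If $d=1$, then $X$ is obtained from $Y$ by filling in punctures, as before.

Suppose $d=2$. Then $h$ has $2g+2$ critical values, each with $w\geq\frac32$. Let $j$ be the number of points of $P_X$ that are not critical values. Each of these lies under two punctures of $Y$, so has $w=2$. Now \eqref{weights} gives $(g+1)+j\leq3$, while $5\leq m\leq2g+2+j$. Only two cases remain.
\begin{enumerate}
\item $g=2$ and $j=0$. Then $h$ is the hyperelliptic quotient and $P_X$ consists of five or six of its critical values. So $X$ is obtained by filling in all punctures of $Y$, applying $\T_{2,0}\cong\T_{0,6}$, and filling in $6-m$ punctures.
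\item $g=1$, $j=1$ and $m=5$. Then $P_X$ consists of the four critical values and a point $h(p)=h(q)$, where $p\neq q$ are punctures of $Y$. The deck involution of $h$ has fixed points and exchanges $p$ and $q$, so it is $z\mapsto p+q-z$. Thus $X$ is obtained by filling in all punctures of $Y$ except $p$ and $q$, and applying $\T_{1,2}\cong\T_{0,5}$.
\end{enumerate}
In every case $F(Y)=G(Y)$ for some composition $G$ of the maps listed in the theorem, with a final mapping class to correct the marking. There are countably many such $G$, and all are holomorphic. As in Section \ref{Complete}, $F$ equals one of them.
\end{proof}

\begin{thebibliography}{GG}

\bibitem[A]{A} S. M. Antonakoudis, \emph{The complex geometry of Teichm\"uller space}, Ph.D. thesis, Harvard University, 2014.

\bibitem[BS]{BS} F. Benirschke and C. A. Serv\'an, \emph{Isometric embeddings of Teichm\"uller spaces are covering constructions}, arXiv:2305.04153.

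\bibitem[EK]{EK} C. J. Earle and I. Kra, \emph{On isometries between Teichm\"uller spaces}, Duke Math. J. \textbf{41} (1974), 583--591.

\bibitem[EM]{EM} C. J. Earle and V. Markovic, \emph{Isometries between the spaces of $L^1$ holomorphic quadratic differentials on Riemann surfaces of finite type}, Duke Math. J. \textbf{120} (2003), 433--440.

\bibitem[GG]{GG} D. Gekhtman and M. Greenfield, \emph{Isometric submersions of Teichm\"uller spaces are forgetful}, Israel J. Math. \textbf{247} (2022), 499--517. Numbering refers to arXiv:1901.02586.

\bibitem[H]{H} R. Hartshorne, \emph{Algebraic geometry}, Graduate Texts in Mathematics 52, Springer, 1977.

\bibitem[J]{J} L. Jia, \emph{Totally geodesic submanifolds of Teichm\"uller space in complex dimension at least three}, arXiv:2609.15602.

\bibitem[K]{K} A. L. Koldobskii, \emph{Convolution equations in certain Banach spaces}, Proc. Amer. Math. Soc. \textbf{111} (1991), 755--765.

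\bibitem[M]{M} V. Markovic, \emph{Biholomorphic maps between Teichm\"uller spaces}, Duke Math. J. \textbf{120} (2003), 405--431.

\bibitem[N]{N} S. Nag, \emph{The complex analytic theory of Teichm\"uller spaces}, Wiley, 1988.

\bibitem[Ro]{Ro} H. L. Royden, \emph{Automorphisms and isometries of Teichm\"uller space}, in Advances in the theory of Riemann surfaces, Ann. of Math. Studies 66, Princeton University Press, 1971, 369--383.

\bibitem[Ru]{Ru} W. Rudin, \emph{$L^p$-isometries and equimeasurability}, Indiana Univ. Math. J. \textbf{25} (1976), 215--228.

\bibitem[SR]{SR} G. J. Sz\'ekely and M. L. Rizzo, \emph{Energy statistics: a class of statistics based on distances}, J. Statist. Plann. Inference \textbf{143} (2013), 1249--1272.

\end{thebibliography}

\end{document}
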